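\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\rk}{rank}

\title{On sharp characterizations of trace class representations
and Schwartz operators}
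\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Dijk, Neeb, Salmasian and Zellner showed that a trace class
representation $\pi$ of a Lie group $G$ maps $C^m_c(G)$ to trace class
operators for some $m$. In this note we determine exactly for which $m$
this happens: it is necessary and sufficient that the character $\theta_\pi$
belongs to the Sobolev space $H^{-m}$ near the identity. We obtain an exact
criterion for every H\"older class as well, and show that $m=0$ is possible
only for finite dimensional representations. We also extend the
characterization of Schwartz operators by the same authors from
Fr\'echet--Lie groups to Lie groups modeled on barrelled spaces,
and show that it fails for every other model space.
\end{abstract}

\section*{Introduction}

Let $(\pi,\cH)$ be a continuous unitary representation of a finite
dimensional Lie group $G$. One calls $\pi$ {\it trace class} if
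$\pi(f)=\int_G f(g)\pi(g)\,dg$ is a trace class operator for each test
function $f$. Its {\it character} is then $\theta_\pi(f):=\tr\pi(f)$.
Write $L:=-\overline{\dd\pi(\Delta)}$, where $\Delta$ is a Nelson--Laplacian.
According to \cite[Thm.~1.3]{DNSZ16}, which builds on a statement of Cartier
\cite{Ca76}, $\pi$ is trace class if and only if some power $(\1+L)^{-k}$,
$k\in\N$, is trace class. In this case $\theta_\pi$ is a distribution, and
$\pi(C^m_c(G))$ consists of trace class operators for some $m$.
The proof gives $m=2k$, which is in general too large.

Our main result, Theorem~\ref{thm:main}, identifies the admissible $m$.
For every trace class representation and every fixed $m\in\N$, it asserts
the equivalence of the following conditions:
\begin{itemize}
\item $\pi(f)$ is trace class for all $f\in C^m_c(G)$.
\item $\pi(f)$ is trace class for all compactly supported $f$ in the Sobolev
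space $H^m$.
\item $\theta_\pi\in H^{-m}_\loc(G)$.
\item $\theta_\pi$ is of class $H^{-m}$ in some neighborhood of the identity.
\end{itemize}
We do not assume that $G$ is connected, unimodular or of type~I, nor that
$\pi$ is irreducible. The theorem covers the classes $C^s$ for all real $s>0$,
with a Besov space in place of $H^{-s}$ if $s\notin\N$, and it includes
an exact criterion in terms of $L$. The remaining value $s=0$ is admissible
only if $\dim\cH<\infty$ (Theorem~\ref{thm:zero}). As an application we
obtain the optimal inequalities between $m$ and $k$
(Corollary~\ref{cor:dim}).

Our second topic concerns Lie groups modeled on locally convex spaces.
An operator $S\in B(\cH)$ is {\it smoothing} if its range lies in the
space $\cH^\infty$ of smooth vectors. It is a {\it Schwartz operator} if
all forms $\la S\dd\pi(D_2)v,\dd\pi(D_1)w\ra$, $D_1,D_2\in U(\g)$,
on $\cH^\infty$ are bounded. For Fr\'echet--Lie groups,
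\cite[Thm.~2.4]{DNSZ16} states that $S$ is Schwartz if and only if $S$ and $S^*$
are smoothing, if and only if $(g,h)\mapsto\pi(g)S\pi(h)^{-1}$ is smooth
in norm. In Theorem~\ref{thm:schwartz} we prove this whenever the Lie algebra
$\g$ is barrelled. This includes the groups modeled on LF spaces, such as groups of
compactly supported diffeomorphisms. No weaker condition on the model space
suffices (Proposition~\ref{prop:sharp}).
Earlier work and examples are discussed in Section~\ref{sec:lit}.

{\bf Notation:} We put $\N_0:=\N\cup\{0\}$. The Schatten ideals are denoted
$B_p(\cH)$ and their norms $\|\cdot\|_p$. For $s=l+\sigma$ with $l\in\N_0$ and
$0<\sigma<1$, a function is $C^s$ if it is $C^l$ with locally
$\sigma$-H\"older derivatives of order $l$. A subscript $K$ indicates
support in the compact set $K$. We write $\dagger$ for the antiautomorphism of
$U(\g)$ with $x^\dagger=-x$ on $\g$. The constants $C$ may change from line to line.

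\section{Characterizing the admissible orders of differentiability}

In this section $G$ is a Lie group of finite dimension $n\geq1$ with left Haar
measure $dg$ and left regular representation $\lambda$ on $L^2(G)$.
Let $X_1,\dots,X_n$ be a basis of $\g$ and $\Delta:=\sum_iX_i^2$.
For $I=(i_1,\dots,i_l)$ we put $|I|:=l$ and $X_I:=X_{i_1}\cdots X_{i_l}$.
Letting $X_I$ act as a left invariant differential operator, we define
\[ |f|_{m,r,t}:=\sum_{|I|\leq m}t^{|I|}\|X_If\|_{L^r}
\qquad(m\in\N_0,\ 1\leq r\leq\infty,\ 0<t\leq1).\]
These norms are invariant under $\lambda$. On functions with support in a fixed
compact set, right invariant or coordinate vector fields define equivalent
norms, and multiplication by a smooth function is bounded, all uniformly in~$t$.

For $s\geq0$ let $(q,q'):=(2,2)$ if $s\in\N_0$, and $(q,q'):=(1,\infty)$ otherwise.
On $\R^n$, let $P_0$ and $P_j$, $j\geq1$, be the Fourier projections to
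$\{|\xi|\leq1\}$ and $\{2^{j-1}<|\xi|\leq2^j\}$. We define Banach spaces
$E^{s}$ and $E^{-s}$ of tempered distributions by
\[ \|f\|_{E^s}:=\big\|(2^{js}\|P_jf\|_{L^2})_j\big\|_{\ell^{q'}},\qquad
\|u\|_{E^{-s}}:=\big\|(2^{-js}\|P_ju\|_{L^2})_j\big\|_{\ell^{q}}.\]
Thus $E^{\pm s}=H^{\pm s}$ for $s\in\N_0$. Otherwise these are the Besov spaces
$E^s=B^s_{2,\infty}$ and $E^{-s}=B^{-s}_{2,1}$. We use the following standard
facts (\cite[Ch.~2]{Tr83}). Multiplication by test functions and local changes of
coordinates are bounded on $E^{\pm s}$, so that $E^s_c(G)$ and
$E^{-s}_\loc(G)$ are defined. We have $C^s_c(G)\subseteq E^s_c(G)$.
If $|u(f)|\leq C\|f\|_{E^s}$ for all Schwartz functions $f$, then $u\in E^{-s}$.
Finally, for a test function $\chi$ supported in a chart, Plancherel's Theorem gives
\begin{equation}\label{eq:lp}
|\chi P_jf|_{m,2,2^{-j}}\leq C\|P_jf\|_{L^2}.
\end{equation}

We first show that $\pi$ does not distinguish between $C^s$ and $E^s$.

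\begin{lem}\label{lem:split}
Let $m\in\N_0$ and let $K'$ be a compact neighborhood of the compact set
$K\subseteq G$. There exists a constant $C$ such that, for $a>0$ and $0<t\leq1$, every
$f\in C^\infty_K(G)$ is a sum $f'+f''$ of elements of $C^\infty_{K'}(G)$ with
\[ |f'|_{m,\infty,t}\leq Ca\quad\mbox{and}\quad
|f''|_{m,2,t}\leq Ca^{-1}|f|_{m,4,t}^2.\]
\end{lem}

\begin{proof}
First let $0\neq f\in C^\infty_c(\R^n)$ and $t=1$. By the theorem of DeVore and
Scherer \cite{DS79}, the real interpolation space
$(W^{m,1},W^{m,\infty})_{1-1/r,r}$ on $\R^n$ is $W^{m,r}$ for $1<r<\infty$.
Reiteration gives $W^{m,4}=(W^{m,2},W^{m,\infty})_{1/2,4}$. Hence, for every
$\tau>0$, we can write $f=f'+f''$ with
\[ \|f''\|_{W^{m,2}}+\tau\|f'\|_{W^{m,\infty}}\leq C\tau^{1/2}\|f\|_{W^{m,4}}.\]
The choice $\tau^{1/2}=a^{-1}\|f\|_{W^{m,4}}$ yields both estimates.
To make the summands smooth, replace them by $f'*\varphi$ and
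$f''*\varphi+(f-f*\varphi)$ for a mollifier $\varphi$ of sufficiently small support.
For general $t$, apply this to $f(t\,\cdot)$; both sides of the second estimate
scale by $t^{-n/2}$. On $G$, decompose $f$ by a fixed partition of unity into
pieces supported in charts. Split each piece, and multiply its two summands by a
fixed cutoff in $C^\infty_{K'}(G)$ that is supported in the chart and equals $1$ on
the support of the piece.
\end{proof}

The next proof combines randomization and truncation, in the tradition of
\cite{LKK77}, \cite{Pi78} and \cite{Ki88}. We attach random signs to translates
of a function rather than to its Fourier coefficients.

\begin{prop}\label{prop:rand}
Let $m\in\N_0$, $1\leq p<\infty$, and let $K$ be a compact $\1$-neighborhood.
Given $t_0,\dots,t_J\in(0,1]$ and $c_0,\dots,c_J>0$, put
\[ \gamma_r:=\sup\Big\{\Big\|\sum_jc_j\pi(f_j)\Big\|_p :
f_j\in C^\infty_K(G),\ |f_j|_{m,r,t_j}\leq1\Big\}.\]
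Then $\gamma_2\leq C\gamma_\infty$, where $C$ does not depend on $\pi$, $J$,
$(t_j)$ and $(c_j)$.
\end{prop}

\begin{proof}
For finite families $(A_\nu)$ in $B_p(\cH)$ we use the norm
\[ \|(A_\nu)\|_{(p)}:=\begin{cases}
\big(\sum_\nu\|A_\nu\|_p^2\big)^{1/2}&\mbox{for }p\leq2,\\[2pt]
\big\|\big(\sum_\nu A_\nu^*A_\nu\big)^{1/2}\big\|_p&\mbox{for }p>2.
\end{cases}\]
In both cases it is at most $(\sum_\nu\|A_\nu\|_p^2)^{1/2}$, and it does not change if
the $A_\nu$ are multiplied on the left by unitaries. For $g_1,\dots,g_N\in G$,
let $\Omega$ be the finite set of all arrays $\eps=(\eps_{\nu,i})$ of signs, let $\E$
denote the average over $\Omega$, and put
$A(\eps):=N^{-1/2}\sum_{\nu,i}\eps_{\nu,i}\pi(g_i)A_\nu$. Then
\begin{equation}\label{eq:cotype}
\|(A_\nu)\|_{(p)}\leq
C\big\|\big(|\Omega|^{-1/2}A(\eps)\big)_{\eps\in\Omega}\big\|_{(p)}.
\end{equation}
For $p\leq2$ this follows from the cotype~$2$ inequality
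$\sum_i\|Y_i\|_p^2\leq C\,\E\|\sum_i\eps_iY_i\|_p^2$ of \cite{TJ74}.
For $p>2$ it follows from $\E A(\eps)^*A(\eps)=\sum_\nu A_\nu^*A_\nu$.

We may assume $\gamma_\infty<\infty$. Fix an orthogonal projection $Q$ of finite
rank. For a tuple $\mathbf f=(f_0,\dots,f_J)$ put
$\Phi(\mathbf f):=\sum_jc_j\pi(f_j)Q$. Let $M$ be the least constant such that
\begin{equation}\label{eq:M}
\|(\Phi(\mathbf f^\nu))\|_{(p)}\leq
M\max_j\Big(\sum_\nu|f^\nu_j|_{m,2,t_j}^2\Big)^{1/2}
\end{equation}
for all finite families of tuples $\mathbf f^\nu$ in $C^\infty_K(G)$. It is finite because
$\|\Phi(\mathbf f)\|_p\leq\rk(Q)\sum_jc_j\|f_j\|_{L^1}$.
Cover $K^3=KKK$ by finitely many left translates of the interior of $K$.
A partition of unity and the relation $\pi(\lambda(g)f)=\pi(g)\pi(f)$ show that,
for tuples in $C^\infty_{K^3}(G)$, the estimate \eqref{eq:M} holds with $CM$ in place of
$M$, and that
\begin{equation}\label{eq:infty}
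\|\Phi(\mathbf f)\|_p\leq C\gamma_\infty\max_j|f_j|_{m,\infty,t_j}.
\end{equation}

Now take a family in $C^\infty_K(G)$ for which the maximum in \eqref{eq:M} is $1$.
The finitely many continuous functions
$h_{j,I}:=t_j^{2|I|}\sum_\nu|X_If_j^\nu|^2$, $|I|\leq m$, are supported in $K$ and
have integral at most~$1$. Hence, for all $x\in G$,
\[ \int_Kh_{j,I}(g^{-1}x)\,dg\leq\int_Gh_{j,I}(y^{-1})\,dy\leq C.\]
The averages over $K$ can be approximated, uniformly in $x\in K^2$, by Riemann sums
with rational weights. We thus find $g_1,\dots,g_N\in K$, not necessarily distinct, with
$\frac1N\sum_ih_{j,I}(g_i^{-1}x)\leq C$ for all $j$, $I$ and $x\in K^2$. The tuples
\[ \mathbf F(\eps):=N^{-1/2}\sum_{\nu,i}\eps_{\nu,i}\lambda(g_i)\mathbf f^\nu\]
are supported in $K^2$. From $\E|\sum_i\eps_iz_i|^4\leq3(\sum_i|z_i|^2)^2$ we get
\[ \E\big|t_j^{|I|}X_IF_j(x)\big|^4\leq
3\Big(\frac1N\sum_ih_{j,I}(g_i^{-1}x)\Big)^2\leq C,\]
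and integration over $K^2$ gives $\E|F_j|_{m,4,t_j}^4\leq C$. For $a>0$,
Lemma~\ref{lem:split} therefore provides decompositions
$\mathbf F(\eps)=\mathbf F'(\eps)+\mathbf F''(\eps)$ in $C^\infty_{K^3}(G)$ with
\[ |F_j'(\eps)|_{m,\infty,t_j}\leq Ca\quad\mbox{and}\quad
\E|F_j''|_{m,2,t_j}^2\leq Ca^{-2}.\]
Apply \eqref{eq:cotype} to $A_\nu=\Phi(\mathbf f^\nu)$, so that
$A(\eps)=\Phi(\mathbf F'(\eps))+\Phi(\mathbf F''(\eps))$. We estimate the first summand
by \eqref{eq:infty}, and the second by the $K^3$-version of \eqref{eq:M} for the family
$(|\Omega|^{-1/2}\mathbf F''(\eps))_\eps$. Taking the supremum over all $(\mathbf f^\nu)$,
we arrive at
\[ M\leq C_0(a\gamma_\infty+a^{-1}M),\]
where $C_0$ depends only on $G$, the basis of $\g$, $K$, $m$ and $p$. For $a=2C_0$ this
yields $M\leq4C_0^2\gamma_\infty$. Since $\|A\|_p=\sup_Q\|AQ\|_p$, the assertion follows.
\end{proof}

\begin{thm}\label{thm:schatten}
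For $s\geq0$ and $1\leq p<\infty$, we have $\pi(C^s_c(G))\subseteq B_p(\cH)$
if and only if $\pi(E^s_c(G))\subseteq B_p(\cH)$.
\end{thm}

\begin{proof}
Only one implication needs proof. Assume that $\pi(C^s_c(G))\subseteq B_p(\cH)$, and let
$K$ be a compact $\1$-neighborhood inside a chart. By the Closed Graph Theorem,
$\pi\colon C^s_K(G)\to B_p(\cH)$ is bounded. Using translations and a partition of
unity, we only have to consider $f\in E^s$ supported in the interior of $K$. It suffices
to approximate $f$ in $L^1(G)$ by functions whose images are bounded in $B_p(\cH)$.

If $s=m\in\N_0$, then Proposition~\ref{prop:rand} with $J=0$ and $t_0=c_0=1$ shows that
the mollifications of $f$ will do.

If $s=l+\sigma$ with $0<\sigma<1$, take $m=l+1$, $t_j=2^{-j}$ and $c_j=2^{-js}$.
For $|f_j|_{m,\infty,t_j}\leq1$, the function $\sum_{j\leq J}c_jf_j$ is bounded in $C^l$,
and its derivatives of order $l$ vary between $x$ and $y$ by at most
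\[ C\sum_j2^{-j\sigma}\min(1,2^j|x-y|)\leq C|x-y|^\sigma.\]
So $\gamma_\infty$, and hence $\gamma_2$, is bounded independently of $J$. Choose
$\chi\in C^\infty_K(G)$ with $\chi=1$ on $\supp f$. By \eqref{eq:lp}, the functions
$\sum_{j\leq J}\chi P_jf$ have the required properties.
\end{proof}

Next we pass from traces to trace norms. The following lemma is an operator version of
Wiener's argument for positive definite functions (cf.\ \cite{BFL14}).

\begin{lem}\label{lem:wiener}
Let $V\subseteq G$ be open and relatively compact, and
$P:=\int_V(\pi\otimes\overline\pi)(g)\,dg$. For $0\leq T\in B_1(\cH)$ and
$A\in B(\cH)$ with $\|A\|\leq1$, we have
\begin{align*}
\int_V\int_V|\tr(A\pi(h)^{-1}T\pi(g))|^2\,dg\,dh
&\leq\tr\big(P^*(T\otimes\overline T)P\big)\\
&\leq C_V\int_{VV^{-1}}|\tr(T\pi(g))|^2\,dg.
\end{align*}
\end{lem}

\begin{proof}
The operator $R:=P^*(T\otimes\overline T)P$ is positive and trace class. The double
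integral equals $\tr((A\otimes\overline A)R)$, which is at most $\tr R$. For $A=\1$ we get
$\tr R=\int_V\int_V|\tr(T\pi(gh^{-1}))|^2\,dg\,dh$. This implies the second inequality
because the modular function is locally bounded.
\end{proof}

Recall that, for every unitary representation, $L$ is a non-negative selfadjoint operator with
$\cH^\infty=\bigcap_j\cD(L^j)$, and that
$\|\dd\pi(X_I)v\|\leq C\|(\1+L)^{|I|/2}v\|$ on $\cH^\infty$
(\cite{Nel59}, \cite{Go70}). Fix $k\in\N$, and put
\[ \Delta_t:=(\1-t^2\Delta)^k\in U(\g),\qquad T_t:=(\1+t^2L)^{-k}\qquad(0<t\leq1).\]
Then $T_t$ preserves $\cH^\infty$. As $t^2(\1+L)\leq\1+t^2L$, the Spectral Theorem gives
\begin{equation}\label{eq:nelson}
t^{|I|}\|\dd\pi(X_I)T_tv\|\leq C\|v\|\quad\mbox{for}\quad|I|\leq2k,\ v\in\cH^\infty.
\end{equation}
We also have
\begin{equation}\label{eq:factor}
\pi(f)=T_t\,\pi(\dd\lambda(\Delta_t)f)\quad\mbox{for}\quad f\in C^\infty_c(G).
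\end{equation}
If $T_1$ is trace class, then so are all $T_t$. For a relatively compact open
$\1$-neighborhood $U$ and a compact $\1$-neighborhood $K$, we then define
\begin{align*}
w_U(t)&:=\Big(\int_U|\tr(T_t\pi(g))|^2\,dg\Big)^{1/2},\\
\vartheta_K(t)&:=\sup\{|\theta_\pi(f)|:f\in C^\infty_K(G),\ |f|_{2k,2,t}\leq1\}.
\end{align*}

\begin{prop}\label{prop:w}
Suppose that $(\1+L)^{-k}$ is trace class. For all $U$ and $K$ as above,
there exists a constant $C$ such that:
\begin{itemize}
\item[\rm(a)] $\|\pi(f)\|_1\leq Cw_U(t)|f|_{2k,2,t}$ for $f\in C^\infty_K(G)$ and $0<t\leq1$.
\item[\rm(b)] $w_U(t)\leq C\vartheta_K(t)$ for all sufficiently small $t$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Choose open $\1$-neighborhoods $V_0,V$ with $V_0V_0\subseteq V$ and
$VV^{-1}\subseteq U$. By a partition of unity and left translation, we may assume that
$\supp f\subseteq V_0$. For $h\in V_0$, the function $f_h:=\dd\lambda(\Delta_t)\lambda(h)f$
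is supported in $V$ and satisfies $\|f_h\|_{L^2}\leq C|f|_{2k,2,t}$. By \eqref{eq:factor},
$\pi(f)=\pi(h)^{-1}T_t\pi(f_h)$. For $\|A\|\leq1$ we thus obtain
\[ |\tr(A\pi(f))|^2\leq C|f|_{2k,2,t}^2\int_V|\tr(A\pi(h)^{-1}T_t\pi(g))|^2\,dg.\]
Now integrate over $h\in V_0$, apply Lemma~\ref{lem:wiener}, and take the supremum over~$A$.

(b) Assume first that $\overline U$ lies in the interior of $K$, and pick
$\chi\in C^\infty_K(G)$ with $\chi=1$ on $U$. Let $u\in C^\infty_c(U)$ with
$\|u\|_{L^2}\leq1$. Then $\tilde u:=(\1-t^2\overline{\dd\lambda(\Delta)})^{-k}u$ is a smooth
vector for $\lambda$, hence a smooth function. For $f:=\chi\tilde u$ we have
\[ \dd\lambda(\Delta_t)f=u+e,\quad\mbox{where}\quad
e:=[\dd\lambda(\Delta_t),\chi]\tilde u\in C^\infty_K(G).\]
The commutator has the form $\sum_{j=1}^kt^{2j}R_j$ with differential operators $R_j$ of order
at most $2j-1$, independent of $t$ and supported in $K$. So \eqref{eq:nelson}, applied to
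$\lambda$, gives $|f|_{2k,2,t}\leq C$ and $\|e\|_{L^2}\leq Ct$. By \eqref{eq:factor},
\begin{equation}\label{eq:param}
T_t\pi(u)=\pi(f)-T_t\pi(e).
\end{equation}
Let $M(t)<\infty$ be the supremum of $\|T_t\pi(u)\|_1$ over all such $u$. Cover $K$ by
finitely many right translates of $U$. Since the trace norm is invariant under right
multiplication by $\pi(g)$, a partition of unity shows that $\|T_t\pi(e)\|_1\leq CtM(t)$.
Taking trace norms in \eqref{eq:param} and using (a), and then taking traces, we find
\[ M(t)\leq Cw_U(t)+CtM(t)\quad\mbox{and}\quad w_U(t)\leq C\vartheta_K(t)+CtM(t).\]
Here we used that $w_U(t)=\sup_u|\tr(T_t\pi(u))|$. For small $t$, these inequalities imply (b).

In the general case, choose a compact neighborhood $K_1$ of $\overline U$ and an open
$\1$-neighborhood $U_0$ whose closure lies in the interior of $K$. The special case and (a) give
$w_U\leq C\vartheta_{K_1}\leq Cw_{U_0}\leq C\vartheta_K$ for small $t$.
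\end{proof}

We can now prove the sharp form of \cite[Thm.~1.3]{DNSZ16}. Recall that $q=2$ and
$E^{\pm s}=H^{\pm s}$ if $s$ is an integer, and that $q=1$ otherwise.

\begin{thm}\label{thm:main}
Let $(\pi,\cH)$ be a unitary representation of $G$ and $s>0$.
Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\pi(C^s_c(G))\subseteq B_1(\cH)$.
\item[\rm(ii)] $\pi(E^s_c(G))\subseteq B_1(\cH)$.
\item[\rm(iii)] $\pi$ is trace class and $\theta_\pi\in E^{-s}_\loc(G)$.
\item[\rm(iv)] $\pi$ is trace class and $\theta_\pi$ is of class $E^{-s}_\loc$ on some
open $\1$-neighborhood.
\item[\rm(v)] There exist an integer $k>s/2$ with $(\1+L)^{-k}\in B_1(\cH)$ and a
relatively compact open $\1$-neighborhood $U$ such that
\[ \sum_{j=0}^\infty2^{-jsq}\Big(\int_U
\big|\tr\big((\1+4^{-j}L)^{-k}\pi(g)\big)\big|^2\,dg\Big)^{q/2}<\infty.\]
\end{itemize}
In this case the series in {\rm(v)} converges for all such $k$ and $U$.
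\end{thm}

\begin{proof}
(i) $\Leftrightarrow$ (ii) is contained in Theorem~\ref{thm:schatten}, and
(iii) $\Rightarrow$ (iv) is clear.

(ii) $\Rightarrow$ (iii): Clearly $\pi$ is trace class. For a test function $\chi$ supported
in a chart, the map $E^s\to B_1(\cH)$, $f\mapsto\pi(\chi f)$, has closed graph. Hence
$|(\chi\theta_\pi)(f)|\leq C\|f\|_{E^s}$ for Schwartz functions $f$, so that
$\chi\theta_\pi\in E^{-s}$.

(iv) $\Rightarrow$ (v): Take any $U$ and any $k>s/2$ with $(\1+L)^{-k}\in B_1(\cH)$; such a
$k$ exists by \cite[Thm.~1.3]{DNSZ16}. In a chart around $\1$, the character agrees with some
$u\in E^{-s}$ near a compact $\1$-neighborhood $K$. If $f\in C^\infty_K(G)$ and
$|f|_{2k,2,2^{-j}}\leq1$, then $\|P_if\|_{L^2}\leq C\min(1,2^{2k(j-i)})$. From
$|u(f)|\leq\sum_i\|P_iu\|_{L^2}\|P_if\|_{L^2}$ we obtain
\[ 2^{-js}\vartheta_K(2^{-j})\leq C\sum_ib_{i-j}\,2^{-is}\|P_iu\|_{L^2},\qquad
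b_l:=2^{ls}\min(1,2^{-2kl}).\]
As $0<s<2k$, we have $b\in\ell^1(\Z)$, so the left hand side is in $\ell^q$ by Young's
inequality. By Proposition~\ref{prop:w}(b), so is $(2^{-js}w_U(2^{-j}))_j$. This is (v),
and it also proves the last assertion.

(v) $\Rightarrow$ (ii): We may assume that $f\in E^s_c(G)$ is supported in a chart. For a
cutoff $\chi$ in this chart with $\chi=1$ on $\supp f$, we have $f=\sum_j\chi P_jf$ in $L^1(G)$.
Proposition~\ref{prop:w}(a), \eqref{eq:lp} and H\"older's inequality give
\[ \sum_j\|\pi(\chi P_jf)\|_1\leq C\sum_jw_U(2^{-j})\|P_jf\|_{L^2}\leq C\|f\|_{E^s}.\qedhere\]
\end{proof}

\begin{thm}\label{thm:zero}
For a unitary representation $(\pi,\cH)$ of $G$, these conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\pi(C_c(G))\subseteq B_1(\cH)$.
\item[\rm(ii)] $\pi$ is trace class and $\theta_\pi$ is square integrable near $\1$.
\item[\rm(iii)] $\dim\cH<\infty$.
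\end{itemize}
\end{thm}

\begin{proof}
(iii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (ii) follows from
Theorem~\ref{thm:schatten} as in the preceding proof.

(ii) $\Rightarrow$ (iii): Choose $k$ with $T_1\in B_1(\cH)$. For small $K$ the function
$\vartheta_K$ is bounded, so every $w_U(t)$ remains bounded as $t\to0$. Let $V$ be a relatively
compact open $\1$-neighborhood and $P$ be as in Lemma~\ref{lem:wiener}. Then
$\tr(P^*(T_t\otimes\overline{T_t})P)$ remains bounded, and $T_t\to\1$ strongly.
By Fatou's Lemma, $P$ is Hilbert--Schmidt. We view it as the operator
$Y\mapsto\int_V\pi(g)Y\pi(g)^{-1}dg$ on $B_2(\cH)\cong\cH\otimes\overline\cH$.

For $g\in V$ we have $\pi(g)^{-1}T_t=T_tB$, where
$B:=\pi(g)^{-1}\dd\pi(\Ad(g)\Delta_t)T_t$ is bounded uniformly in $g$ and $t$ by
\eqref{eq:nelson}. Thus $\pi(g)^{-1}T_t^2\pi(g)=T_tBB^*T_t\leq CT_t^2$, that is,
$\pi(g)T_t^2\pi(g)^{-1}\geq C^{-1}T_t^2$. Suppose that $\dim\cH=\infty$. The unit vectors
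$Y_t:=T_t^2/\|T_t^2\|_2$ of $B_2(\cH)$ then satisfy $\la PY_t,Y_t\ra\geq c>0$. On the other
hand, $\|T_t^2\|\leq1$ and $\|T_t^2\|_2\to\infty$, so that $Y_t\to0$ weakly.
This contradicts the compactness of $P$.
\end{proof}

\subsection*{Application to the Nelson--Laplacian and to coadjoint orbits}

For a trace class representation we put
\[ s(\pi):=\inf\{s>0:\pi(C^s_c(G))\subseteq B_1(\cH)\},\]
\[ d(\pi):=\inf\{r>0:(\1+L)^{-r/2}\in B_1(\cH)\}.\]

\begin{cor}\label{cor:dim}
We have $d(\pi)-\frac n2\leq s(\pi)\leq d(\pi)$. For $G=\T^n$ and each $d\geq n$, every
number in $[d-\frac n2,d]$ occurs as $s(\pi)$ for some $\pi$ with $d(\pi)=d$.
\end{cor}

\begin{proof}
For $d(\pi)<r<2k$ we have $T_t\leq t^{-r}(\1+L)^{-r/2}$, hence
$w_U(t)\leq C\tr T_t\leq Ct^{-r}$. By Theorem~\ref{thm:main}(v), $s(\pi)\leq r$.

Let $\cH_t$ be the spectral subspace of $L$ for $[0,t^{-2}]$. For $v\in\cH_t$ and
$x=\sum_ix_iX_i$ of Euclidean length $|x|\leq t/2$, we have
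$\|\pi(\exp x)v-v\|\leq\|\dd\pi(x)v\|\leq\|v\|/2$. For small $t$, rescaling a bump function
gives $f_t\geq0$ of integral $1$, supported in $\exp\{|x|\leq t/2\}$, with
$|f_t|_{2k,2,t}\leq Ct^{-n/2}$. Then $\operatorname{Re}\la\pi(f_t)v,v\ra\geq\|v\|^2/2$ on
$\cH_t$, so that
\[ \dim\cH_t\leq2\|\pi(f_t)\|_1\leq Ct^{-n/2}w_U(t).\]
For $s>s(\pi)$ and large $k$, Theorem~\ref{thm:main}(v) now yields
$\dim\cH_{2^{-j}}\leq C2^{j(s+n/2)}$, whence $d(\pi)\leq s+n/2$.

On $\T^n$, fix $a\in[0,n]$. Let $\pi$ consist, for each $j$, of about $2^{ja}$ characters
with frequency of size about $2^j$, each of multiplicity about $2^{j(d-a)}$. Then $d(\pi)=d$.
The $j$th dyadic block of $\theta_\pi$ has $L^2$-norm comparable to $2^{j(d-a/2)}$, so that
$s(\pi)=d-a/2$.
\end{proof}

Whenever Kirillov's character formula is available, our criterion can be read off
from the Liouville measure of the coadjoint orbit.

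\begin{cor}
Let $\pi$ be trace class. Suppose that, near $0\in\g$, the distribution $\theta_\pi\circ\exp$
is a nowhere vanishing smooth multiple of the Fourier transform $\hat\mu$ of a positive tempered
measure $\mu$ on $\g^*$. Write $\beta(\xi)$ for the $\mu$-measure of the unit ball around $\xi$.
Then, for $m\in\N$,
\[ \pi(C^m_c(G))\subseteq B_1(\cH)\quad\Longleftrightarrow\quad
\int_{\g^*}\beta(\xi)^2(1+|\xi|)^{-2m}\,d\xi<\infty.\]
\end{cor}

\begin{proof}
There are Schwartz functions $\psi\geq0$ on $\g^*$, positive on the closed unit ball, for which
$\hat\psi$ has arbitrarily small support. Note that $\hat\psi(0)>0$. For every $N$,
\[ c\,\beta(\xi)\leq(\psi*\mu)(\xi)\leq C_N\int(1+|\eta|)^{-N}\beta(\xi-\eta)\,d\eta.\]
By Minkowski's inequality, the integral in the statement is finite if and only if
$\hat\psi\hat\mu\in H^{-m}$. Now apply Theorem~\ref{thm:main}(iv).
\end{proof}

\section{Characterizing Schwartz operators for barrelled Lie algebras}

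In this section $G$ is a locally convex Lie group with an exponential function, and $(\pi,\cH)$ is
{\it smooth}, which means that $\cH^\infty$ is dense. Each $\dd\pi(x)$, $x\in\g$, is then
essentially skew-adjoint. For $w\in\cH^\infty$, the multilinear maps
$(x_1,\dots,x_n)\mapsto\dd\pi(x_1\cdots x_n)w$ are continuous. We put
\[ \cD^\infty:=\bigcap_{D\in U(\g)}\cD(\dd\pi(D)^*),\qquad
\rho(D):=\dd\pi(D^\dagger)^*|_{\cD^\infty}.\]
The identity $\la\rho(D)v,\dd\pi(D')w\ra=\la v,\dd\pi(D^\dagger D')w\ra$, $w\in\cH^\infty$, shows
that $\rho$ is a representation of $U(\g)$ on $\cD^\infty$. For $x\in\g$, the operator $\rho(x)$ is
a restriction of $\overline{\dd\pi(x)}$, hence skew-symmetric. It follows that $\cD^\infty$
is the common domain of all products of the generators $\overline{\dd\pi(x)}$.

A {\it barrel} is a closed, convex, balanced and absorbing set. A locally convex space is
{\it barrelled} if every barrel is a $0$-neighborhood, and {\it quasibarrelled} if this holds for
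every barrel that absorbs all bounded sets. Metrizable spaces are quasibarrelled.
On barrelled spaces, separately continuous multilinear maps need not be continuous.
The next lemma overcomes this by using skew-symmetry.

\begin{lem}\label{lem:joint}
Let $\cB\subseteq\cD^\infty$ be such that $\kappa(D):=\sup_{v\in\cB}\|\rho(D)v\|$ is finite for
all $D\in U(\g)$. Assume that $\g$ is barrelled, or that $\g$ is quasibarrelled and all functions
$x\mapsto\kappa(x^n)$ are bounded on bounded sets. Then, for every $n$, the function
$\kappa(x_1\cdots x_n)$ is bounded on a $0$-neighborhood of $\g^n$.
\end{lem}

\begin{proof}
We use induction, the case $n=0$ being trivial. Let $W$ be a $0$-neighborhood with
$\kappa(y_1\cdots y_l)\leq C$ for $0\leq l<n$ and $y_i\in W$. Choose a balanced $0$-neighborhood
$U\subseteq W$ with $[x,y],[x,[y,z]]\in W$ for $x,y,z\in U$, and put
\[ Z:=\{x\in U:\kappa(x^n)\leq1\}.\]
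This set is balanced and absorbing, and under the second assumption it absorbs bounded sets.
So its closed convex hull is a $0$-neighborhood. The function $\kappa(x_1\cdots x_n)$ is the
supremum of $|\la v,\dd\pi(x_n\cdots x_1)w\ra|$ over $v\in\cB$ and unit vectors $w\in\cH^\infty$.
It is therefore convex and lower semicontinuous in each variable, and it suffices to bound it on
$Z^n$. For $n=1$ there is nothing to show, so let $n\geq2$.

Fix $x_1,\dots,x_n\in Z$ and $v\in\cB$; the constants below do not depend on them. For a word $I$
in the letters $1,\dots,n$, write $x_I$ for the corresponding product. Put
\[ M:=\max_{|I|=n}\|\rho(x_I)v\|\quad\mbox{and}\quad
F(I):=(-1)^n\la\rho(x_I)v,v\ra\quad\mbox{for }|I|=2n.\]
We claim that there is a constant $C_1>0$ such that
\begin{equation}\label{eq:perm}
|F(I)-F(I')|\leq\eta:=C_1(1+M)\quad\mbox{if $I'$ is a rearrangement of $I$.}
\end{equation}
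Transposing two adjacent letters changes $F$ by $\pm\la\rho(x_Jzx_{J'})v,v\ra$, where
$z=[x_i,x_j]$ and $|J|+|J'|=2n-2$. If $|J|\geq n$, move the first $n$ factors to the other side of
the scalar product. If $|J'|\geq n$, move the first $n-1$ factors. In both cases we get the bound
$CM$. If $|J|=|J'|=n-1$, commute $z$ with the last factor $x_l$ of $x_J$. This produces a term of
the previous kind and a term with $2n-2$ factors in $W$, one of which is $[x_l,z]$. The latter
term is at most $C^2$. This proves \eqref{eq:perm}.

For $\alpha\in\N_0^n$ with $\sum_i\alpha_i=n$, put
$v_\alpha:=\rho(x_1^{\alpha_1}\cdots x_n^{\alpha_n})v$ and
$b_\alpha:=\|v_\alpha\|^2+\eta\sum_i\alpha_i^2$. Suppose that $\alpha_i,\alpha_j>0$ for some
$i\neq j$, and let $\alpha^\pm:=\alpha\pm(e_i-e_j)$. Then $\|v_\alpha\|^2$ and
$\la v_{\alpha^+},v_{\alpha^-}\ra$ are the values of $F$ on two rearrangements of one word.
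By \eqref{eq:perm},
\[ \|v_\alpha\|^2\leq\tfrac12\big(\|v_{\alpha^+}\|^2+\|v_{\alpha^-}\|^2\big)+\eta,
\quad\mbox{hence}\quad b_\alpha\leq\tfrac12(b_{\alpha^+}+b_{\alpha^-})-\eta.\]
So $b$ takes its maximum at some $\alpha=ne_i$, where it is at most $1+n^2\eta$ because $x_i\in Z$.
Another application of \eqref{eq:perm} gives
\[ M^2\leq\max_\alpha\|v_\alpha\|^2+\eta\leq1+(n^2+1)C_1(1+M).\]
Thus $M$ is bounded by a constant.
\end{proof}

The following is a variant of \cite[Prop.~2.2]{DNSZ16}, with an estimate that applies to
arbitrary elements of $U(\g)$.

\begin{lem}\label{lem:two}
If $S$ and $S^*$ are smoothing and $D_1,D_2\in U(\g)$, then there is an operator
$S(D_1,D_2)\in B(\cH)$ with
\[ \la S(D_1,D_2)v,w\ra=\la S\dd\pi(D_2^\dagger)v,\dd\pi(D_1^\dagger)w\ra
\quad\mbox{for}\quad v,w\in\cH^\infty,\]
and $\|S(D_1,D_2)\|^2\leq\|\dd\pi(D_1^\dagger D_1)S\|\,\|\dd\pi(D_2^\dagger D_2)S^*\|<\infty$.
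\end{lem}

\begin{proof}
Let $U_iA_i$ be the polar decomposition of $\overline{\dd\pi(D_i)}$. The selfadjoint operator
$A_i^2$ extends $\dd\pi(D_i^\dagger D_i)$, so $A_1^2S$ and $A_2^2S^*$ are closed and everywhere
defined, hence bounded. Put $a_i:=A_i\1_{[0,R]}(A_i)$. With $r$ denoting the spectral radius,
\[ \|a_1Sa_2\|^2=r(a_1Sa_2^2S^*a_1)=r(a_1^2S\,a_2^2S^*)\leq\|A_1^2S\|\,\|A_2^2S^*\|.\]
It remains to note that
$\dd\pi(D_i^\dagger)v=A_iU_i^*v=\lim_{R\to\infty}a_iU_i^*v$ for $v\in\cH^\infty$.
\end{proof}

We also need a weak form of the smoothness criterion in \cite[Thm.~1.6(i)]{NSZ15}.

\begin{lem}\label{lem:smooth}
Let $(\pi_1,\cH_1)$ and $(\pi_2,\cH_2)$ be smooth unitary representations of a Lie group $H$ with
Lie algebra $\mathfrak h$. Let $\omega_l\colon\mathfrak h^l\to B(\cH_2,\cH_1)$, $l\in\N_0$, be
continuous $l$-linear maps with
\[ \la\omega_{l+1}(x,\mathbf x)v,w\ra=
-\la\omega_l(\mathbf x)v,\dd\pi_1(x)w\ra-\la\omega_l(\mathbf x)\dd\pi_2(x)v,w\ra\]
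for all smooth vectors $v,w$. Then $h\mapsto\pi_1(h)\omega_0\pi_2(h)^{-1}$ is smooth in norm.
\end{lem}

\begin{proof}
Put $\Psi_l(h,\mathbf x):=\pi_1(h)\omega_l(\mathbf x)\pi_2(h)^{-1}$. Let $\gamma$ be a smooth curve
in $H$ with left logarithmic derivative $\xi$. On smooth vectors we have
$(\pi_i(\gamma)^{-1}v)'=-\dd\pi_i(\xi)\pi_i(\gamma)^{-1}v$. Hence
\begin{equation}\label{eq:int}
\Psi_l(\gamma(b),\mathbf x)-\Psi_l(\gamma(0),\mathbf x)
=\int_0^b\Psi_{l+1}(\gamma(\tau),\xi(\tau),\mathbf x)\,d\tau
\end{equation}
holds for all matrix coefficients with smooth vectors. For $b=1$, the norm of the left hand side is
therefore at most $\sup_\tau\|\omega_{l+1}(\xi(\tau),\mathbf x)\|$. If $\gamma(\tau)=y_0+\tau y$
in a chart, then $\xi\to0$ uniformly on $[0,1]$ as $y\to0$. So $\Psi_l$ is continuous in $h$. It is
jointly continuous because $\omega_l$ is continuous and the $\pi_i(h)$ are unitary. Now
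\eqref{eq:int} holds as an integral in $B(\cH_2,\cH_1)$. It shows that $\Psi_l$ is $C^1$,
with derivative
\[ \Psi_{l+1}(h,x,\mathbf x)+\sum_i\Psi_l(h,x_1,\dots,x_{i-1},y_i,x_{i+1},\dots,x_l)\]
in the direction $(h.x,\mathbf y)$. By induction on $r$, all $\Psi_l$ are $C^r$.
\end{proof}

\begin{prop}\label{prop:one}
If $\g$ is barrelled and $S\in B(\cH)$, then the following are equivalent:
\begin{itemize}
\item[\rm(a)] $S$ is smoothing.
\item[\rm(b)] $S\cH\subseteq\cD^\infty$.
\item[\rm(c)] The map $G\to B(\cH)$, $g\mapsto\pi(g)S$, is smooth.
\end{itemize}
In particular $\cD^\infty=\cH^\infty$. If $\g$ is only quasibarrelled,
then {\rm(a)} and {\rm(c)} are equivalent.
\end{prop}

\begin{proof}
Clearly (c) $\Rightarrow$ (a) $\Rightarrow$ (b). If (b) holds, then all $\rho(D)S$ are bounded by
the Closed Graph Theorem. Let $\cB$ be the image of the unit ball under $S$, so that
$\kappa(D)=\|\rho(D)S\|$. If (a) holds, then $x\mapsto\rho(x^n)Sv$ is bounded on bounded sets for
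each $v$, and by uniform boundedness so is $\kappa(x^n)$. In both situations Lemma~\ref{lem:joint}
shows that the maps $\omega_l(x_1,\dots,x_l):=\rho(x_1\cdots x_l)S$ are continuous.
Lemma~\ref{lem:smooth}, with $\pi_1=\pi$ and $\pi_2$ trivial, gives (c). For the equality
$\cD^\infty=\cH^\infty$, take $S$ of rank one.
\end{proof}

\begin{thm}\label{thm:schwartz}
Let $(\pi,\cH)$ be a smooth unitary representation of a Lie group $G$ with barrelled Lie algebra,
and $S\in B(\cH)$. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $S$ and $S^*$ are smoothing.
\item[\rm(ii)] $S$ is a Schwartz operator.
\item[\rm(iii)] $(g,h)\mapsto\pi(g)S\pi(h)^{-1}$ is a smooth map $G\times G\to B(\cH)$.
\end{itemize}
If $\g$ is only quasibarrelled, then {\rm(i)} and {\rm(iii)} are equivalent.
\end{thm}

\begin{proof}
(iii) $\Rightarrow$ (i) is clear, and (i) $\Rightarrow$ (ii) is Lemma~\ref{lem:two}.

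(ii) $\Rightarrow$ (i): The operators $S^*\dd\pi(D)$ and $S\dd\pi(D)$ are bounded on $\cH^\infty$.
So the ranges of $S$ and $S^*$ lie in $\cD^\infty=\cH^\infty$.

(i) $\Rightarrow$ (iii): Here $\g$ need only be quasibarrelled. By Proposition~\ref{prop:one}, the
maps $\dd\pi(x_1\cdots x_l)S$ and $\dd\pi(x_1\cdots x_l)S^*$ are continuous on $\g^l$.
By Lemma~\ref{lem:two}, the multilinear maps $S(x_1\cdots x_a,y_1\cdots y_b)$ are bounded near $0$,
hence continuous. Now Lemma~\ref{lem:smooth} applies to $H=G\times G$, $\pi_1(g,h)=\pi(g)$,
$\pi_2(g,h)=\pi(h)$ and
\[ \omega_l\big((x_1,y_1),\dots,(x_l,y_l)\big):=\sum_{J\subseteq\{1,\dots,l\}}S(x_J,y_{J^c}),\]
where the products $x_J$ and $y_{J^c}$ are taken in increasing order.
\end{proof}

Barrelledness is exactly the condition on the model space under which this theorem holds.

\begin{prop}\label{prop:sharp}
If the real locally convex space $V$ is not barrelled, then the Lie group $(V,+)$ has a smooth
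unitary representation for which $S=\1$ satisfies {\rm(ii)}, but not {\rm(iii)}, of
Theorem~{\rm\ref{thm:schwartz}}.
\end{prop}

\begin{proof}
The polar $\Lambda\subseteq V'$ of a barrel that is not a $0$-neighborhood is pointwise bounded,
but not equicontinuous. Define $\pi$ on $\ell^2(\Lambda)$ by $\pi(x)e_\ell:=e^{i\ell(x)}e_\ell$.
The $e_\ell$ are smooth vectors and every $\dd\pi(x)$ is bounded, so that $\1$ is Schwartz.
Condition (iii) would imply that $x\mapsto\|\dd\pi(x)\|=\sup_{\ell\in\Lambda}|\ell(x)|$ is
continuous, which is false.
\end{proof}

\begin{rem}
The implication (i) $\Rightarrow$ (iii) also needs some hypothesis. Let $V=\ell^\infty(\N,\R)$ act
on $\ell^2$ by $\pi(x)v:=(e^{ix_j}v_j)_j$, and topologize $V$ by the seminorms
$(\sum_j|x_j|^{2l}|v_j|^2)^{1/(2l)}$, $v\in\ell^2$, $l\in\N$. By H\"older's inequality and
Lemma~\ref{lem:smooth} with $\cH_2=\C$, every vector is smooth. So $\1$ is smoothing. However,
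$e_j\to0$ in $V$, whereas $\|\pi(e_j)-\1\|=|e^i-1|$.
\end{rem}

\section{Relation to literature}\label{sec:lit}

For $G=\T^n$ we have $\|\pi(f)\|_1=\sum_\xi m_\xi|\hat f(\xi)|$ with multiplicities $m_\xi$, so
that Section~1 is about weighted absolute convergence of Fourier series. For continuous functions
this is the subject of the Orlicz--Paley--Sidon Theorem, which was extended to compact groups by
Helgason and to locally compact abelian groups in \cite{EHR77}. On tori,
Theorem~\ref{thm:schatten} and the equivalence of (i)--(iii) in Theorem~\ref{thm:main} follow from
the results of de Leeuw, Kahane and Katznelson \cite{LKK77} for $s=0$, of Kislyakov \cite{Ki88} for
$s\in\N$, and of Saucedo and Tikhonov \cite{ST25} in general. These papers prove a pointwise
domination of Fourier coefficients, and \cite{ST25} treats arbitrary moduli of smoothness. We do
not extend these finer statements to other groups. The implication (iv) $\Rightarrow$ (iii) of
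Theorem~\ref{thm:main} is an analog of Wiener's theorem that a function on $\T$ with non-negative
Fourier coefficients is square integrable as soon as it is so near the identity (see \cite{BFL14}).
We are not aware of an earlier exact criterion for general Lie groups.

Concerning Section~2, the equality $\cD^\infty=\cH^\infty$ is proved in \cite[Thm.~1.6]{NSZ15} for
metrizable Baire Lie algebras. For metrizable $\g$, the equivalence of (a) and (c) in
Proposition~\ref{prop:one} is part of \cite[Thm.~2.11]{NSZ15}, and that of (i) and (iii) in
Theorem~\ref{thm:schwartz} is in \cite[Sec.~2]{DNSZ16}. Janssens and Neeb \cite{JN15} used
barrelledness to obtain sequential continuity of the action of $\g$ on $\cH^\infty$.
Our new ingredient is the joint continuity in Lemma~\ref{lem:joint}.

\subsection*{The Schr\"odinger representation and other examples}

Call $s\geq0$ {\it admissible} for $\pi$ if $\pi(C^s_c(G))\subseteq B_1(\cH)$.

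(a) Let $\pi$ be the Schr\"odinger representation of the Heisenberg group $\R^{2l}\times\R$. Its
character is a multiple of $\delta_0(v)e^{iz}$, so that $\|P_j(\chi\theta_\pi)\|_{L^2}$ grows like
$2^{jl}$ for every cutoff $\chi$ with $\chi(\1)\neq0$. Hence $s$ is admissible if and only if $s>l$.
Since $L$ is a shifted harmonic oscillator, the argument of \cite{DNSZ16} gives $m=2l+2$.

(b) Let $\Gamma$ be a cocompact lattice in a Lie group $G$ of dimension $n$, and
$\cH=L^2(G/\Gamma)$. Near $\1$, the character
$\theta_\pi(f)=\int_{G/\Gamma}\sum_{\gamma\in\Gamma}f(x\gamma x^{-1})\,dx$ is a positive multiple
of $\delta_\1$. So $s$ is admissible if and only if $s>n/2$, whereas $d(\pi)=n$ by Weyl's law.
For $\Z\subseteq\R$ this is Bernstein's theorem on absolutely convergent Fourier series.

(c) Let $\pi$ be an infinite dimensional irreducible unitary representation of $\mathrm{SL}_2(\R)$.
By Harish-Chandra's theorems \cite{HC65}, $\theta_\pi$ is a locally integrable function with
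$|\theta_\pi(\exp x)|\leq C|\det x|^{-1/2}$ near $0$. So near $\1$ it lies in $L^r$ for all $r<2$,
hence in $H^{-s}$ for all $s>0$ by Sobolev embedding. Thus $s$ is admissible if and only if $s>0$.
In (a)--(c) the character is a measure near $\1$, so its order there as a distribution does not
determine $s(\pi)$.

(d) Even for irreducible representations of connected groups, $s(\pi)$ is not bounded in terms of
$\dim G$. For $\eps>0$, let $V$ be the real span of the functions $e^{-a}$, $xe^{-a}$ and
$e^{\eps a}$ of $(a,x)\in\R^2$. It is translation invariant. The $5$-dimensional group
$V\rtimes\R^2$ acts on $L^2(\R^2)$ by translations and by multiplication with $e^{i\varphi}$,
$\varphi\in V$. This representation is irreducible because $V$ separates points. Here
\[ L=-\partial_a^2-\partial_x^2+W,\qquad W=e^{-2a}(1+x^2)+e^{2\eps a}.\]
The set $\{W\leq R^2\}$ has area at most $2R^{1+1/\eps}$. The Golden--Thompson inequality
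$\tr e^{-\tau L}\leq(4\pi\tau)^{-1}\int e^{-\tau W}$ therefore shows that $\pi$ is trace class with
$d(\pi)\leq3+1/\eps$. For $R\geq1$ we have $W\leq CR^2$ on the rectangle
$|a-\eps^{-1}\log R|\leq1$, $|x|\leq R^{1+1/\eps}$. Comparison with its Dirichlet Laplacian gives at
least $cR^{3+1/\eps}$ eigenvalues of $L$ below $CR^2$. Thus $d(\pi)=3+1/\eps$, and
Corollary~\ref{cor:dim} yields $s(\pi)\geq\frac12+\frac1\eps$.

\begin{thebibliography}{DNSZ16}

\bibitem[BFL14]{BFL14} W.~R.~Bloom, J.~J.~F.~Fournier and M.~Leinert,
{\it Wiener's theorem for positive definite functions on hypergroups}, arXiv:1405.4822.

\bibitem[Ca76]{Ca76} P.~Cartier, {\it Vecteurs diff\'erentiables dans les repr\'esentations
unitaires des groupes de Lie}, S\'em.\ Bourbaki, Exp.~454, Lecture Notes in Math.\ {\bf 514},
Springer, 1976.

\bibitem[DS79]{DS79} R.~DeVore and K.~Scherer, {\it Interpolation of linear operators on Sobolev
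spaces}, Ann.\ of Math.\ {\bf 109} (1979), 583--599.

\bibitem[DNSZ16]{DNSZ16} G.~van Dijk, K.-H.~Neeb, H.~Salmasian and C.~Zellner,
{\it On the characterization of trace class representations and Schwartz operators},
J.~Lie Theory {\bf 26} (2016), 787--805; numbering as in arXiv:1512.02451.

\bibitem[EHR77]{EHR77} R.~E.~Edwards, E.~Hewitt and G.~Ritter, {\it Fourier multipliers for certain
spaces of functions with compact supports}, Invent.\ Math.\ {\bf 40} (1977), 37--57.

\bibitem[Go70]{Go70} R.~Goodman, {\it One-parameter groups generated by operators in an enveloping
algebra}, J.~Funct.\ Anal.\ {\bf 6} (1970), 218--236.

\bibitem[HC65]{HC65} Harish-Chandra, {\it Invariant eigendistributions on a semisimple Lie group},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 119} (1965), 457--508.

\bibitem[JN15]{JN15} B.~Janssens and K.-H.~Neeb, {\it Projective unitary representations of
infinite dimensional Lie groups}, arXiv:1501.00939.

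\bibitem[Ki88]{Ki88} S.~V.~Kislyakov, {\it Fourier coefficients of continuous functions and a class
of multipliers}, Ann.\ Inst.\ Fourier {\bf 38}:2 (1988), 147--183.

\bibitem[LKK77]{LKK77} K.~de Leeuw, J.-P.~Kahane and Y.~Katznelson, {\it Sur les coefficients de
Fourier des fonctions continues}, C.~R.~Acad.\ Sci.\ Paris S\'er.~A {\bf 285} (1977), 1001--1003.

\bibitem[NSZ15]{NSZ15} K.-H.~Neeb, H.~Salmasian and C.~Zellner, {\it Smoothing operators and
$C^*$-algebras for infinite dimensional Lie groups}, arXiv:1505.02659.

\bibitem[Nel59]{Nel59} E.~Nelson, {\it Analytic vectors}, Ann.\ of Math.\ {\bf 70} (1959), 572--615.

\bibitem[Pi78]{Pi78} G.~Pisier, {\it Grothendieck's theorem for noncommutative $C^*$-algebras, with
an appendix on Grothendieck's constants}, J.~Funct.\ Anal.\ {\bf 29} (1978), 397--415.

\bibitem[ST25]{ST25} M.~Saucedo and S.~Tikhonov, {\it Kahane--Katznelson--de Leeuw theorem and
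absolute convergence of Fourier series}, arXiv:2503.14133.

\bibitem[TJ74]{TJ74} N.~Tomczak-Jaegermann, {\it The moduli of smoothness and convexity and the
Rademacher averages of trace classes $S_p$ $(1\leq p<\infty)$}, Studia Math.\ {\bf 50} (1974),
163--182.

\bibitem[Tr83]{Tr83} H.~Triebel, {\it Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}
\end{document}
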